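\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.20in,right=1.20in]{geometry}

\newcommand{\un}{\mathbf{1}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\gMod}[1]{#1\hbox{-}\mathsf{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\mpn}{\medskip\par\noindent}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title{Evaluation at the trivial group\\ and strict Green fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bouc and Romero which characterizes, by six equivalent conditions, the Green biset functors whose modules are determined by their value at the trivial group. Besides the definitions, the proof needs only the lemmas of Yoneda and Zorn. We then recover the description of strict Green fields.
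\end{abstract}

\section{Introduction}

A module $M$ over a Green biset functor $A$ can be evaluated at the trivial group $\un$, and this gives a module $M(\un)$ over the ring $A(\un)$. It is natural to ask when no information is lost in doing so. Bouc and Romero answer this question in Theorem~4.1 of \cite{greenfields} with a list of six equivalent conditions, on which they base the notion of {\em strict Green field}. Their result extends earlier ones on the functor of complex characters (Romero, Proposition~4.3 of \cite{romero}) and on its shifts (Garc\'ia, Section~4 of \cite{garcia}).

The proof in \cite{greenfields} uses the simple modules $S_{H,V}$ to show that the essential algebras of $A$ vanish at all non-trivial groups. An induction on $|H|$ then shows that each shifted module $A_H$ is a summand of a finite sum of copies of $A$. Finally, the counit of an adjunction is shown to be invertible, successively for these modules, for projective modules, and for all modules by means of projective presentations.

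The closest other work we know is Section~4 of Rognerud's article \cite{rognerud}, which proves a similar theorem for the evaluation of biset functors over a field at a group $G$, by arguments that apply more widely. From the structure of the simple functors $S_{H,V}$, he deduces that the identity of $H$ is a sum of morphisms factoring through $G$. He then obtains the equivalence of categories from Morita's theorem, or from a formula for the inverse of the counit.

Both proofs decompose the identity morphisms first, and use this to invert the counit. We go in the opposite direction, which removes most of the work. The kernel and the cokernel of the counit vanish at $\un$. So if no non-zero module vanishes at $\un$, the counit is invertible for all modules at once, and the decomposition of the identities comes as a consequence. We need no essential algebras, induction, projective presentations, Morita theory or inversion formula, and no description of the simple modules.

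The ingredients are classical, and our contribution is only their arrangement. The observation on the kernel and cokernel of a counit is standard in the theory of quotient categories and recollements (see \cite{gabriel} and \cite{fp}). The passage from a decomposition of an identity to a direct summand is the one used in \cite{greenfields} and \cite{rognerud}.

Section~2 contains the definitions. In Section~3, we prove the theorem and deduce the description of strict Green fields. We end with two examples, the second of which shows that Zorn's lemma cannot be avoided.

\section{Preliminaries}

Throughout, $k$ is a commutative unital ring and $\CD$ is a non-empty class of finite groups, closed under subquotients and direct products. All groups are taken in $\CD$. We fix a Green biset functor $A$ on $\CD$ over $k$, not necessarily commutative, and we set $R=A(\un)$. The groups $G\times\un$ and $\un\times G$ are identified with $G$.

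The $k$-linear category $\CP_A$ has the groups in $\CD$ as objects, and $A(G\times H)$ as set of morphisms from $H$ to $G$. The composition of $a\in A(K\times G)$ and $b\in A(G\times H)$ is
$$a\circ b=A\big(\Def^{K\times\Delta(G)\times H}_{K\times H}\circ\Res^{K\times G\times G\times H}_{K\times\Delta(G)\times H}\big)(a\times b),$$
where $\Delta(G)$ is the diagonal subgroup of $G\times G$. We write $\varepsilon_H$ for the identity morphism of $H$. When $G=\un$, the restriction and the deflation are trivial, so
\begin{equation}\label{through}
a\circ b=a\times b\qquad\text{for } a\in A(K\times\un) \text{ and } b\in A(\un\times H).
\end{equation}
In particular $R$ is the endomorphism ring of $\un$, and its left and right actions on $A(G)$ by composition are those given by the product $\times$.

As usual, we view $A$-modules as $k$-linear functors from $\CP_A$ to $\gMod{k}$ (Proposition~8.6.1 of \cite{biset}, Proposition~2.11 of \cite{romero}), and we write $am$ for $M(a)(m)$. Kernels, cokernels and quotients are computed group by group. The submodules of a module form a set, since $\CP_A$ is essentially small. The {\em shifted module} $A_H$ is the representable functor $G\mapsto A(G\times H)$, on which morphisms act by left composition, and $A_\un=A$. Yoneda's lemma reads $\Hom(A_H,M)\cong M(H)$. We denote by $ev_\un:\gMod{A}\to\gMod{R}$ the functor $M\mapsto M(\un)$.

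\begin{defi}\label{LJS}
For an $R$-module $V$, the $A$-module $L_{\un,V}$ is given by
$$L_{\un,V}(G)=A(G\times \un)\otimes_RV,\qquad c(a\otimes v)=(c\circ a)\otimes v.$$
Its submodule $J_{\un,V}$ is given by
$$J_{\un,V}(G)=\{x\in L_{\un,V}(G)\mid bx=0\ \text{ for all } b\in A(\un\times G)\}.$$
When $V$ is simple, we set $S_{\un,V}=L_{\un,V}/J_{\un,V}$.
\end{defi}

We have $L_{\un,V}(\un)=R\otimes_RV\cong V$, naturally in $V$. Taking $b=\varepsilon_\un$ shows that $J_{\un,V}(\un)=0$, so $S_{\un,V}(\un)\cong V$.

\begin{defi}
For an $A$-module $M$, the {\em counit} is the morphism
$$\mu_M:L_{\un,M(\un)}\longrightarrow M,\qquad a\otimes m\longmapsto am.$$
\end{defi}

The identity $(c\circ a)m=c(am)$ shows that $\mu_M$ is well defined and is a morphism of $A$-modules. It is clearly natural in $M$. At the trivial group, it is the canonical isomorphism $R\otimes_RM(\un)\to M(\un)$.

\section{Strict Green fields}

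The conditions below are numbered as in Theorem~4.1 of \cite{greenfields}.

\begin{teo}[Bouc--Romero]\label{main}
For any Green biset functor $A$, the six assertions below are equivalent:
\begin{enumerate}
\item No non-zero $A$-module vanishes at $\un$.
\item No simple $A$-module vanishes at $\un$.
\item Every simple $A$-module is isomorphic to $S_{\un,V}$ for some simple $A(\un)$-module~$V$.
\item For every $H\in\CD$, the module $A_H$ is a direct summand of $A^{\oplus n}$ for some integer $n=n_H\geq 1$.
\item The functor $ev_\un:\gMod{A}\to\gMod{A(\un)}$ is an equivalence of categories.
\item For all $G,H\in\CD$, the map $A(G)\otimes_{A(\un)}A(H)\to A(G\times H)$ sending $a\otimes b$ to $a\times b$ is an isomorphism of $k$-modules.
\end{enumerate}
\end{teo}

\begin{proof}
$1\Rightarrow 5,\,6,\,3{:}$ The modules $\ker\mu_M$, $\operatorname{coker}\mu_M$ and $J_{\un,V}$ vanish at $\un$, so they are zero. Thus $\mu_M$ is an isomorphism for every $M$. Since also $L_{\un,V}(\un)\cong V$, the functor $V\mapsto L_{\un,V}$ is quasi-inverse to $ev_\un$, which is 5. By (\ref{through}), the map in 6 is $\mu_{A_H}$ evaluated at $G$, so it is an isomorphism. If $S$ is simple, then $V=S(\un)$ is simple by 5, and $S\cong L_{\un,V}=S_{\un,V}$, which is 3.
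\mpn
$5\Rightarrow 1{:}$ An equivalence sends non-zero objects to non-zero objects.
\mpn
$6\Rightarrow 4{:}$ By 6 and (\ref{through}), we can write $\varepsilon_H=\sum_{i=1}^na_i\circ b_i$, with $n\geq1$, $a_i\in A(H\times\un)$ and $b_i\in A(\un\times H)$. Then the morphism $A_H\to A^{\oplus n}$, $x\mapsto(x\circ a_i)_i$, has the left inverse $(y_i)_i\mapsto\sum_iy_i\circ b_i$.
\mpn
$4\Rightarrow 1{:}$ By Yoneda's lemma, $M(H)\cong\Hom(A_H,M)$ is a direct summand of $\Hom(A^{\oplus n},M)\cong M(\un)^{\oplus n}$. So if $M(\un)=0$, then $M(H)=0$ for all $H$.
\mpn
$3\Rightarrow 2{:}$ We have $S_{\un,V}(\un)\cong V\neq 0$.
\mpn
$2\Rightarrow 1{:}$ Let $0\neq m\in M(H)$, and let $N$ be the submodule of $M$ generated by $m$. The proper submodules of $N$ are those not containing $m$, so Zorn's lemma gives a maximal one, say $N'$. Then $N/N'$ is simple, so $N(\un)/N'(\un)\neq0$ by 2. Hence $M(\un)\neq0$.
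\end{proof}

\begin{rem}\label{surjective}
The proof of $6\Rightarrow4$ uses only that the map in 6 is surjective when $G=H$, so this weaker condition can be added to the list. Also, groups play no role in the argument. With $\times$ read as composition, it applies to any essentially small $k$-linear category with a chosen object in place of $\un$.
\end{rem}

A {\em Green field} is a commutative Green biset functor which is simple as a module over itself. It is called {\em strict} when it satisfies the conditions of the next result, which is Corollary~4.2 of \cite{greenfields}.

\begin{coro}
If $A$ is simple as an $A$-module, the three assertions below are equivalent:
\begin{itemize}
\item[i)] Every simple $A$-module is isomorphic to $A$.
\item[ii)] For every $H\in\CD$, we have $A_H\cong A^{\oplus n_H}$ for some integer $n_H\geq1$.
\item[iii)] $A(\un)$ is a division ring, and $ev_\un$ is an equivalence from $\gMod{A}$ to the category of $A(\un)$-vector spaces.
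\end{itemize}
\end{coro}

\begin{proof}
By Schur's lemma, $R\cong\End(A)^{\mathrm{op}}$ is a division ring. So i), ii) and iii) imply respectively conditions 2, 4 and 5 of Theorem~\ref{main}.

Conversely, assume the conditions of the theorem. Then iii) holds, and i) follows since $R$ is the only simple $R$-module, up to isomorphism. The vector space $A_H(\un)=A(H)$ has finite dimension $d$ by condition 4, so $A_H\cong A^{\oplus d}$ by iii). Finally $d\geq1$, because $A(\Res^H_\un)A(\Inf_\un^H)$ is the identity of $R\neq0$.
\end{proof}

\subsection*{Examples}

In both examples, $\CD$ is the class of all finite groups.
\mpn
1) Let $A=kR_{\mathbb C}$ be the functor of complex characters. Each irreducible character of $H\times H$ is an external product of two characters of $H$. By Remark~\ref{surjective}, we recover the equivalence between $\gMod{A}$ and $\gMod{k}$ given in Section~4 of \cite{greenfields}.
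\mpn
2) Let $A=kB$ be the Burnside functor, with $k\neq0$. Condition 6 fails for $G=H=C_2$. Indeed, the image of the product is spanned by the basis elements $(C_2\times C_2)/(X\times Y)$ with $X,Y\leq C_2$, so it misses $(C_2\times C_2)/\Delta(C_2)$. Theorem~\ref{main} therefore implies that there is a simple $A$-module $S$.

Take $H$ with $S(H)\neq0$, and let $I$ be the annihilator of $S(H)$ in $k$, a proper ideal. The module $S(H)$ is cyclic over $kB(H\times H)$, hence finitely generated over $k$. If $\lambda\in k\setminus I$, then $\lambda S=S$ by simplicity, so Nakayama's lemma gives $\nu\in k$ with $1-\lambda\nu\in I$. Thus $I$ is a maximal ideal of $k$.

This deduction makes no use of the axiom of choice. So in Zermelo--Fraenkel set theory, Theorem~\ref{main} implies that every non-zero commutative ring has a maximal ideal, and by a theorem of Hodges \cite{hodges} this statement implies Zorn's lemma. Hence the only non-constructive tool used in our proof is needed, in some form, in any proof.

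\end{document}
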